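\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\def\R{\mathbb{R}}

\title{Rigidity with few locations on the moment curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Adiprasito and Nevo proved that the graph of every simplicial $2$-sphere has an infinitesimally rigid realization on a fixed set of $76$ generic points in $3$-space. We give a simpler, self-contained proof, which shows that any $20$ points on the moment curve will do; one more observation lowers this to $14$. The proof is a plain induction that uses Euler's formula, a $3\times3$ Vandermonde determinant, and the number of roots of a polynomial in one variable. The same induction applies to any fixed closed surface.
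\end{abstract}
\maketitle

\section{Introduction}
By the theorems of Dehn~\cite{Dehn} and Gluck~\cite{Gluck}, the graph of a simplicial $2$-sphere is infinitesimally rigid when its vertices are placed generically in $\R^3$. Adiprasito and Nevo~\cite{AN} discovered that a bounded number of locations is enough, however large the graph. The purpose of this note is to give a simpler proof of their theorem.

We begin with the terminology. Let $G=(V,E)$ be a graph and let $f:V\to\R^3$ be a map, not necessarily injective, whose image lies in no plane. The \emph{framework} $f(G)$ is \emph{infinitesimally rigid} if every $\xi:V\to\R^3$ that satisfies
\[
\langle \xi(v)-\xi(w),f(v)-f(w)\rangle=0
\]
for all edges $vw$ satisfies it for all pairs of vertices $v,w$.

\begin{definition}[\cite{AN}]
For a family $F$ of graphs, $c_3(F)$ is the least size of a set $A\subseteq\R^3$ such that each $G\in F$ has an infinitesimally rigid framework with all its vertices in $A$.
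\end{definition}

For a closed connected surface $M$, write $F(M)$ for the family of graphs of its triangulations. The main theorem of~\cite{AN} is that $c_3(F(S^2))\le76$. We prove it in the following stronger form.

\begin{theorem}\label{thm:sphere}
Let $A$ be any set of $20$ points on the moment curve $\{(x,x^2,x^3):x\in\R\}$. For every $G\in F(S^2)$ there is a map $f:V(G)\to A$ such that $f(G)$ is infinitesimally rigid. In particular, $c_3(F(S^2))\le20$.
\end{theorem}

Proposition~\ref{prop:14} replaces $20$ by $14$. The same induction also gives the second theorem of~\cite{AN}.

\begin{theorem}\label{thm:surface}
For every closed connected surface $M$, orientable or not, $c_3(F(M))$ is finite.
\end{theorem}

The only earlier proof that we know is the one in~\cite{AN}. It contracts an edge $vu$ with $\deg v\le5$, undoes the contraction by Whiteley's vertex splitting lemma~\cite{Whiteley}, and then finds a location for $v$ by interpolation in the $56$-dimensional space of polynomials of degree at most $5$ in three variables. Vertex splitting needs the two common neighbors $a,b$ of $v$ and $u$ to have different locations. To secure this, a second statement is carried through the induction: $f$ is injective on every disc made of at most three triangles.

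From~\cite{AN} we keep the induction by contractions, and the idea of placing a vertex of small degree off the zero set of a minor. We make two changes.
\begin{enumerate}
\item \emph{A coincidence of $a$ and $b$ is repaired when it occurs.} The edge can be chosen so that either $a$ and $b$ are adjacent, and cannot coincide, or $a$ has small degree, and can be moved just like $v$. The second inductive statement and its verification disappear.
\item \emph{All vertices stay on a curve.} Each vertex then has one parameter, so counting roots replaces interpolation, and no genericity is needed. Vertex splitting becomes a few lines of linear algebra with no limit argument, and we include it.
\end{enumerate}

The individual tools are known. The rescaled rigidity matrix on the moment curve, and its behavior under vertex splitting, appear in work of Crespo Ruiz and Santos~\cite{CS}, who identify it with a case of Kalai's hyperconnectivity matrix~\cite{Kalai}. The averaging that finds our edge is Lebesgue's~\cite{Lebesgue}; see~\cite{DS} for related results on contractible edges with ends of small degree. As for few locations in the plane, no bounded number suffices for all generically rigid graphs~\cite{FJ}, while Kir\'aly~\cite{Kiraly} showed that $26$ suffice for the planar ones.

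\textbf{Outline}: Section~\ref{sec:prelim} fixes notation. Theorem~\ref{thm:sphere} is proved in Section~\ref{sec:spheres} and Theorem~\ref{thm:surface} in Section~\ref{sec:surfaces}. Section~\ref{sec:conclude} contains two remarks and a question.

\section{Preliminaries}\label{sec:prelim}

\subsection{Triangulations}
Let $G=(V,E)$ be the graph of a simplicial triangulation, with $n$ vertices, of a closed connected surface of Euler characteristic $\chi$. There are $3n-3\chi$ edges and $2n-2\chi$ triangles, where \emph{triangle} always means a face. The \emph{weight} of a triangle is the sum of $1/\deg v$ over its three vertices. Each vertex $v$ lies in $\deg v$ triangles, so the weights add up to $n$.

The neighbors of $v$ form a cycle around it, the \emph{link} of $v$. A \emph{chord} of the link is an edge of $G$ joining two of its nonconsecutive vertices. An edge $vu$ is \emph{contractible} if $v$ and $u$ have exactly two common neighbors $a,b$. In this case, if $n\ge5$, merging $v$ into $u$ gives a triangulation of the same surface. Its graph $G'$, on $V\setminus\{v\}$, contains $G-v$, and $\deg_{G'}a=\deg_Ga-1$.

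\subsection{Rigidity}
A \emph{stress} of $f(G)$ is a vector $\omega\in\R^E$ such that
\[
\sum_{w:\,vw\in E}\omega_{vw}\,(f(w)-f(v))=0\qquad\text{for all }v\in V.
\]
The matrix of this system is the \emph{rigidity matrix}. For $n\ge4$ its rank is at most $3n-6$, with equality exactly when $f(G)$ is infinitesimally rigid~\cite{AR}. (If $f(V)$ lies in a plane, the rank is at most $2n-3<3n-6$.) So for the graph of a triangulation, $f(G)$ is infinitesimally rigid if and only if its space of stresses has dimension at most $6-3\chi$. For the sphere this number is $0$.

\subsection{Frameworks on a curve}
Let $\gamma:\R\to\R^3$ be a polynomial curve of degree $m$. Until Section~\ref{sec:surfaces} we need only the moment curve, with $m=3$. The difference quotient
\[
\delta(x,y)=\frac{\gamma(y)-\gamma(x)}{y-x}
\]
is a symmetric polynomial map of degree $m-1$, so it is defined also for $x=y$. For the moment curve, $\delta(x,y)=(1,\,x+y,\,x^2+xy+y^2)$. Subtracting $x$ times the second coordinate from the third, and then $x$ times the first from the second, turns this vector into $(1,y,y^2)$. Hence, by Vandermonde's determinant, the moment curve satisfies
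\begin{equation}\label{eq:V}
\det\big(\delta(x,x),\delta(x,y),\delta(x,z)\big)\ne0\qquad\text{for distinct }x,y,z.
\end{equation}

A \emph{labeling} of $G$ is a map $t:V\to\R$, $v\mapsto t_v$. It is \emph{proper} if adjacent vertices have different labels. For any labeling, let $S(G,t)$ be the space of skew-symmetric $V\times V$ matrices $\phi$ that vanish outside the edges of $G$ and satisfy
\begin{equation}\label{eq:S}
\sum_{w}\phi_{vw}\,\delta(t_v,t_w)=0\qquad\text{for all }v\in V.
\end{equation}
If $t$ is proper, the substitution $\phi_{vw}=(t_w-t_v)\,\omega_{vw}$ identifies $S(G,t)$ with the space of stresses of $f(G)$ for $f=\gamma\circ t$.

\section{Graphs of simplicial $2$-spheres}\label{sec:spheres}
We start by choosing the edge to contract.

\begin{lemma}\label{lem:edge}
Every $G\in F(S^2)$ has a contractible edge $vu$, with common neighbors $a,b$, such that $\deg v\le5$, and $ab\in E$ or $\deg a\le7$.
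\end{lemma}
\begin{proof}
The $2n-4$ triangles have total weight $n$, so some triangle $vau$, with $\deg v\le\deg a\le\deg u$, satisfies
\[
\frac1{\deg v}+\frac1{\deg a}+\frac1{\deg u}>\frac12 .
\]
Thus $\deg v\le5$. If $\deg v=3$, then $vu$ is contractible and its two common neighbors are adjacent. If $\deg v\ge4$, then $2/\deg a>1/4$, so $\deg a\le7$, and $vu$ is as required if the link of $v$ has no chord.

If the link has a chord, choose $a$ and $u$ anew. As the link has length at most $5$, the chord is $ab$ for three consecutive vertices $a,u,b$. The cycle $vab$ separates $u$ from the remaining neighbors of $v$, so $vu$ is contractible, and $ab\in E$.
\end{proof}

Next come two operations on labelings. The first is a one-variable form of the minor argument in~\cite[Sec.~4]{AN}. The second is Whiteley's vertex splitting, essentially in the form of~\cite[Sec.~4.2]{CS}.

\begin{lemma}[Moving]\label{lem:move}
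Let $t$ be any labeling of $G$ and let $v$ have degree $d$. For all but at most $(m-1)d$ real numbers $x$, changing $t_v$ to $x$ does not increase $\dim S(G,t)$.
\end{lemma}
\begin{proof}
The matrix of the system~\eqref{eq:S} has one column for each edge. Take a largest minor that is nonzero at $t$. The label $t_v$ occurs in only $d$ columns, with degree at most $m-1$. So the minor is a nonzero polynomial in $t_v$ of degree at most $(m-1)d$, and the rank can drop only at its roots.
\end{proof}

\begin{lemma}[Splitting]\label{lem:split}
Let $vu$ be a contractible edge of $G$ with common neighbors $a,b$, and let $G'$ be obtained by merging $v$ into $u$. Let $t$ be a labeling of $G'$ for which $\delta(t_u,t_u)$, $\delta(t_u,t_a)$, $\delta(t_u,t_b)$ are linearly independent, and extend it by $t_v=t_u$. Then $\dim S(G,t)\le\dim S(G',t)$.
\end{lemma}
\begin{proof}
Given $\phi\in S(G,t)$, form $\phi'$ by adding row $v$ to row $u$ and column $v$ to column $u$, and then deleting row and column $v$. Since $t_v=t_u$, we have $\phi'\in S(G',t)$: its equation at $u$ is the sum of the equations of $\phi$ at $u$ and $v$, and the other equations are unchanged. We show that the linear map $\phi\mapsto\phi'$ is injective.

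Suppose $\phi'=0$. A vertex $w\notin\{u,v,a,b\}$ is adjacent to at most one of $u,v$, so $\phi_{uw}+\phi_{vw}=0$ gives $\phi_{vw}=0$. The equation at $v$ now reads
\[
\phi_{vu}\,\delta(t_u,t_u)+\phi_{va}\,\delta(t_u,t_a)+\phi_{vb}\,\delta(t_u,t_b)=0.
\]
Hence row and column $v$ of $\phi$ vanish. The other entries of $\phi$ then equal those of $\phi'$, so $\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Write $A=\gamma(T)$, where $\gamma$ is the moment curve and $|T|=20$. We need a proper labeling $t:V\to T$ with $S(G,t)=0$, and find it by induction on $n$. For $n=4$ take four distinct labels: the four points are affinely independent, so the only stress is zero.

For $n\ge5$ take $v,u,a,b$ from Lemma~\ref{lem:edge} and merge $v$ into $u$. By induction, the resulting graph $G'$ has a proper labeling $t$ from $T$ with $S(G',t)=0$.

\textbf{First}, we arrange that $t_a\ne t_b$. If $t_a=t_b$, then $ab$ is not an edge, so $a$ has degree at most $6$ in $G'$. Change $t_a$ to an element of $T$ other than the exceptions of Lemma~\ref{lem:move}, the labels of the neighbors of $a$ in $G'$, and $t_b$. This excludes at most $12+6+1=19$ values. The labeling is still proper, and still $S(G',t)=0$.

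\textbf{Second}, put $t_v=t_u$. The labels $t_u,t_a,t_b$ are distinct, so~\eqref{eq:V} and Lemma~\ref{lem:split} give $S(G,t)=0$.

\textbf{Third}, change $t_v$ to an element of $T$ other than the exceptions of Lemma~\ref{lem:move} and the labels of the neighbors of $v$. This excludes at most $10+5=15$ values. Still $S(G,t)=0$, and $t$ is now proper on $G$, because $G-v\subseteq G'$.
\end{proof}

A closer count in Lemma~\ref{lem:move} improves the constant.

\begin{proposition}\label{prop:14}
Theorem~\ref{thm:sphere} holds with $14$ in place of $20$.
\end{proposition}
\begin{proof}
Let $v$ be a vertex to be moved, with $d\le6$ neighbors that carry $r$ distinct labels. By the computation before~\eqref{eq:V}, the equation at $v$ is equivalent to $\sum_w\phi_{vw}(1,t_w,t_w^2)=0$. Its solutions $(\phi_{vw})_w$ form a space of dimension $e=d-\min(r,3)$ that does not depend on $t_v$. Write $(\phi_{vw})_w$ in a fixed basis of this space and substitute into the other equations. Now $t_v$ occurs in only $e$ columns, so the proof of Lemma~\ref{lem:move} gives at most $2e$ exceptions. Together with the labels of the neighbors, this excludes at most $2e+r\le12$ values. The first step of the induction excludes one more.
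\end{proof}

\section{Graphs of surfaces}\label{sec:surfaces}
Fix $M$, and let $h=\dim H_1(M;\mathbb{Z}/2)=2-\chi$. We need a substitute for Lemma~\ref{lem:edge} and a start for the induction. For the start we use, as in~\cite{AN}, Fogelsanger's theorem~\cite{Fogelsanger}: \emph{if $G\in F(M)$ and the $3|V|$ coordinates of $f:V\to\R^3$ are algebraically independent over $\mathbb{Q}$, then $f(G)$ is infinitesimally rigid.}

\begin{lemma}\label{lem:edgeM}
Every $G\in F(M)$ with more than $n_0=4704\cdot4^h+6h$ vertices has a contractible edge $vu$, with common neighbors $a,b$, such that $\deg v\le6$, and $ab\in E$ or $\deg a\le11$.
\end{lemma}
\begin{proof}
Suppose that $G$ has no such edge. Call $v$ \emph{crossed} if $\deg v\le6$ and its link contains distinct vertices $p,q,r,s$, in this cyclic order, with $pr,qs\in E$. Let $N$ be the number of crossed vertices.

We first bound $n$ in terms of $N$. Let $v$ be a vertex of degree at most $6$ that is not crossed. If $a,u,b$ were consecutive in its link with $ab\in E$, then $vu$ would be as in the lemma, since a third common neighbor would make $v$ crossed. So $\deg v\ge4$, and the only possible chords are long diagonals of a hexagonal link. Any two of these cross, so there is at most one. Hence every neighbor $a$ of $v$ is next, in the link, to a vertex $u$ that lies on no chord. Then $vu$ is contractible, and our assumption forces $\deg a\ge12$.

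It follows that a triangle with no crossed vertex has weight at most $\max(\frac37,\frac14+\frac2{12})=\frac37$. There are at most $6N$ other triangles, each of weight at most $1$. Thus $n\le\frac37(2n-2\chi)+6N$, which gives $n\le42N+6h$.

We now bound $N$. For each crossed $v$ fix $p,q,r,s$ as above. The cycles $vpr$ and $vqs$ meet only at $v$ and cross there, so their classes in $H_1(M;\mathbb{Z}/2)$ have intersection number $1$. Crossed vertices have degree at most $6$, so at least $N/7$ of them are pairwise nonadjacent. Among these, a set $W$ of at least $N/(7\cdot4^h)$ vertices gives the same ordered pair of classes. For distinct $v,v'\in W$, the cycles $vpr$ and $v'q's'$ have intersection number $1$, so they share a vertex. As $vv'\notin E$, this means that $\{p,r\}\cap\{q',s'\}\ne\emptyset$.

We finish with a standard set-pair argument (cf.~\cite{Tuza}). Color the vertices of $G$ red or blue, independently and uniformly. The events ``$p,r$ are red and $q,s$ are blue'', one for each $v\in W$, are pairwise disjoint and have probability $1/16$. So $|W|\le16$, whence $N\le112\cdot4^h$ and $n\le n_0$.
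\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Let $m=n_0$ and $T=\{1,\dots,10m+2\}$. Let $\gamma(x)=\sum_{i=0}^m\gamma_ix^i$, where the coordinates of $\gamma_0,\dots,\gamma_m\in\R^3$ are algebraically independent over $\mathbb{Q}$. Then~\eqref{eq:V} holds for distinct $x,y,z\in T$: the determinant is an integer polynomial in these coordinates, and this polynomial is nonzero, as the moment curve shows.

We prove by induction on $n$ that every $G\in F(M)$ has a proper labeling $t:V\to T$ with $\dim S(G,t)\le6-3\chi$. The points $\gamma(1),\dots,\gamma(m+1)$ arise from the $\gamma_i$ by an invertible rational linear map, so their coordinates are algebraically independent too. For $n\le n_0$ we therefore take distinct labels from $\{1,\dots,m+1\}$ and apply Fogelsanger's theorem.

For $n>n_0$, contract the edge given by Lemma~\ref{lem:edgeM}, label $G'$ by induction, and perform the three steps in the proof of Theorem~\ref{thm:sphere}. None of them increases $\dim S$. The first excludes at most $10(m-1)+10+1<|T|$ values, and the third at most $6(m-1)+6<|T|$. Hence $c_3(F(M))\le10n_0+2$.
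\end{proof}

\section{Concluding remarks}\label{sec:conclude}
Dropping the condition on discs removes a delicate point from the induction. Suppose that $v$ has link $u_1,\dots,u_5$ and is merged into $u_2$, and let $u_2u_3w$ be the triangle on $u_2u_3$ with $w\neq v$. Before the contraction, $u_1$ and $w$ lie in a disc of three triangles; afterwards four triangles may be needed. So injectivity on such discs does not pass from $G'$ to $G$ merely by choosing the location of $v$. Our induction asks only that adjacent vertices have different locations, which for spheres is already forced by infinitesimal rigidity.

As for the best constant, the octahedron needs six locations~\cite[Sec.~6]{AN}, so Proposition~\ref{prop:14} leaves $6\le c_3(F(S^2))\le14$. The exact value is asked for in~\cite{AN}, and our proof suggests a variant.

\begin{problem}
What is the least $c$ such that Theorem~\ref{thm:sphere} holds for every set of $c$ points on the moment curve? Is it larger than $c_3(F(S^2))$?
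\end{problem}

\end{document}
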